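# Time shifts are as powerful as permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation tests of independence can fail badly on time series. Time-shift tests remain valid for stationary series, but they use at most $n$ of the $n!$ pairings of the data. We determine how much power this costs.

For every level-$\alpha$ permutation test on $m$ pairs, we construct a time-shift test on $m+O_\delta(1/\alpha)$ pairs. It has level $\alpha$ whenever the series are independent and the shifted one is stationary. Against every exchangeable alternative simultaneously, it loses at most $\delta$ in power. Nothing is assumed about the statistic, the sample spaces or the signal strength.

Conversely, every test valid under stationarity is, after symmetrization, a permutation test, and it needs $\Omega(1/\alpha)$ observations. So for exchangeable alternatives, time shifting is essentially optimal among all tests valid under stationarity. The comparison with permutation tests extends to $\beta$-mixing alternatives by blocking.

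## 1. Introduction

To decide whether two data streams are related, one can slide one against the other and check whether the true alignment stands out. This is standard practice in gravitational-wave astronomy and neuroscience. Two questions arise: are the resulting p-values valid, and how much sensitivity is lost by computing them this way?

**Known results on validity.** Harris [7] and Yuan and Shou [15] showed that a truncated shift test is valid, with a factor-two correction, when one stream is stationary.

Liang, Dyson, Barber and Holz [12] bounded the false positive rate of time-shift tests for events and for synchronicity. Under stationarity alone, their bound for events has an inflation factor, which is at least the length of the record when the whole record is scanned. Their other bounds require $\beta$-mixing and, for synchronicity, a stable statistic. They give no power guarantee.

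**Known results on power.** Yao [13] proved that no independence test is consistent for all stationary ergodic pairs. Yao and Zhou [14] constructed a valid shift test that is consistent when the streams share no nontrivial Koopman eigenvalue. Their class of alternatives is very broad, but the guarantee is qualitative: it gives no sample size and no comparison with other tests.

A kernel statistic calibrated by shifts was studied asymptotically under mixing in [3]. The power of tests using restricted sets of transformations has been studied for particular statistics or models, under nulls with an exact group invariance [4, 10, 16].

For i.i.d. data, permutation tests are the standard exact method and are minimax optimal in many problems [1, 9]. One can imitate a permutation test on $m$ pairs by using shifts so large that the windows are disjoint. That takes of order $m/\alpha$ observations.

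**What is new.** We show that $m+O_\delta(1/\alpha)$ observations suffice, for every permutation test and uniformly over all exchangeable alternatives. We also show that no test valid under stationarity can avoid either term. In particular, protection against arbitrary stationary serial dependence costs a vanishing fraction of the data whenever $m\alpha\to\infty$.

## 2. Results

### Definitions

The data are pairs $(X_t,Y_t)$, $t\in[n]=\{1,\dots,n\}$, with values in arbitrary measurable spaces. They are *exchangeable* if reordering the pairs preserves their joint law. This includes i.i.d. pairs with any dependence between $X_t$ and $Y_t$. It also includes i.i.d. noise with coincident signals inserted at uniformly random times. A sequence is *stationary* if any two consecutive stretches of the same length have the same law.

A function of $m$ pairs $z=(x,y)$ is *symmetric* if reordering the pairs does not change it. A test is a measurable function with values in $[0,1]$. A test $\varphi$ is a *level-$\alpha$ permutation test* if
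$$\frac1{m!}\sum_{\pi}\varphi(x,y\circ\pi)\le\alpha\qquad\text{for all }x,y.$$

Let $\omega$ be an auxiliary uniform variable on $[0,1]$. A measurable function $q(z,\omega)\in[0,1]$ is a *permutation p-value* if, for each $r\ge 0$, the map $z\mapsto\mathbb P\{q(z,\omega)\le r\}$ is a symmetric level-$r$ permutation test. The exact and Monte Carlo permutation p-values of any symmetric statistic are examples.

To define time-shift tests, fix integers $N$ and $w$, and put
$$S=\{0,4,8,\dots,4(N-1)\},\qquad L=4N,\qquad n=w+2L.$$
The spacing $4$ removes a parity obstruction in Lemma 7. The *slide* at lag $s$, for $|s|<L$, is
$$W_s=\big((X_{L+i})_{i\in[w]},\ (Y_{L+i+s})_{i\in[w]}\big).$$
Given a statistic $T$, set $T_s=T(W_s,\omega_s)$ with independent auxiliary variables $\omega_s$. Independently draw $U$ uniformly from $S$. The *time-shift p-value* is
$$p=\frac1N\,\#\{v\in S:\ T_{v-U}\ge T_0\}. \tag{1}$$

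This is the shift test of [7, 15], with the window of lags placed at random as in the serial method of Besag and Clifford [2]. For every $T$,
$$\mathbb P\{p\le\alpha\}\le\alpha\quad\text{whenever $X$ and $Y$ are independent and $Y$ is stationary.} \tag{2}$$
Indeed, the law of $(T_{v-u})_{v\in S}$ then does not depend on $u$. So $p$ is the normalized rank of a uniformly chosen entry of a vector that is independent of the choice.

### The main theorem

**Theorem 1.** *Let $0<\delta<1$, $N\ge3$ and $m\ge40N$. For every permutation p-value $q$ on $m$ pairs, there is a statistic $T$ on $w=m+8N$ pairs with the following property. For every exchangeable law on $n=m+16N$ pairs, the time-shift p-value (1) satisfies*
$$\mathbb P\Big\{p\le(1+\delta)\,q_0+\frac{10^5}{\delta^4N}\Big\}\ge1-\delta,$$
*where $q_0$ is $q$ evaluated on the middle $m$ pairs with auxiliary variable $\omega_0$.*

The statistic depends only on $q$, $N$ and $\delta$. By (2), the p-value is valid under stationarity alone.

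**Corollary 2.** *There is an absolute constant $C$ with the following property. Let $\alpha,\delta\in(0,1)$, let $m\ge1$, and let $\varphi$ be a level-$\alpha$ permutation test on $m$ pairs. Then there is a time-shift p-value on*
$$n\le m+\frac{C}{\delta^5\alpha}$$
*pairs such that $\mathbb P\{p\le\alpha\}\ge\mathbb E\varphi-\delta$ under every exchangeable law.*

Call a test *stationarity-valid at level $\alpha$* if it has level $\alpha$ whenever $X$ and $Y$ are independent and both are stationary. The next result shows that permutation tests are the right benchmark for this class.

**Theorem 3.** *Let $\varphi$ be a stationarity-valid test at level $\alpha$ on $n$ pairs.*

*(a) Some level-$\alpha$ permutation test on $n$ pairs has the same power as $\varphi$ against every exchangeable law.*

*(b) The power of $\varphi$ against every exchangeable law is at most $n\alpha$.*

Take any family of laws of infinite exchangeable sequences of pairs. Consider the least sample size at which a level-$\alpha$ test has power at least $\gamma$ against the whole family. Write $n_{\rm perm}$, $n_{\rm stat}$ and $n_{\rm shift}$ for this number when the test must be a permutation test, a stationarity-valid test, or a time-shift test. Corollary 2 and Theorem 3 give
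$$\max\Big\{n_{\rm perm}(\alpha,\gamma),\ \frac\gamma\alpha\Big\}\ \le\ n_{\rm stat}(\alpha,\gamma)\ \le\ n_{\rm shift}(\alpha,\gamma)\ \le\ n_{\rm perm}(\alpha,\gamma+\delta)+\frac{C}{\delta^5\alpha}.$$

The order $1/\alpha$ of the overhead cannot be improved. If $X_t=Y_t$ are i.i.d. uniform on $[0,1]$, a permutation test has power one as soon as $m!\ge1/\alpha$, whereas $n_{\rm stat}\ge\gamma/\alpha$.

### Further consequences

For local alternatives, it suffices to rank the slides by their permutation p-values.

**Corollary 4.** *Let $N\to\infty$ and $m\ge40N$, with any sequence of permutation p-values $q$. Let $T$ be $-q$, evaluated on the middle $m$ pairs of a slide of length $m+8N$. Suppose the laws of the data are exchangeable, and are contiguous to laws under which $Y$ is exchangeable and independent of $X$. Then $p\le q_0+o_{\mathbb P}(1)$.*

For serially dependent alternatives, cut time into cells of length $\ell+\tau$. Treat the first $\ell$ observations of each cell as a single pair. For a jointly stationary process, let $\beta(\tau)$ bound the total variation distance between the joint law of a past and a future separated by $\tau$ omitted observations and the product of their laws.

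**Corollary 5.** *Applied to $n$ cells, the time-shift p-value still satisfies (2), with no mixing assumption. Under any jointly stationary alternative, Theorem 1 holds with probability at least $1-\delta-n\beta(\tau)$. The test of Corollary 2 loses at most $\delta+n\beta(\tau)$ in power relative to $\varphi$ applied to $m$ independent recordings of length $\ell$.*

Theorem 1 covers both problems studied in [12].

- **Events.** Let $p_t=m^{-2}\#\{(i,j):\psi(x_i,y_j)\ge\psi(x_t,y_t)\}$. By a union bound, the whole-record scan $q=\min\{1,m\min_t p_t\}$ is a permutation p-value.
- **Synchronicity.** The wrap-around p-value of [12], computed after a uniform reordering of the pairs, is a permutation p-value for every statistic. This is because the pairs of cyclic shifts form a group. The reordering does not change the law of the p-value on exchangeable data.

In both cases, the sensitivity of the method on exchangeable data can be retained by a test whose validity needs no inflation factor, mixing or stability.

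### The difficulty

Under an alternative, slides need not resemble random permutations. Let $X_t=Y_t$ be i.i.d. uniform, and draw an arrow from the value $x_i$ to the value $y_i$ for each $i$. Define a statistic to be $2$ if this graph has no cycle, $1$ if it has at least $j$ loops, and $0$ otherwise.

The unshifted permutation p-value is at most $1/j!$, and has a positive limit as $m\to\infty$. Every nonzero slide is acyclic and has permutation p-value $|s|/m$. So for fixed $N$ and large $m$, ranking slides by either the statistic or its permutation p-value gives $p=1$.

The proof treats such a failure as evidence of dependence. Section 4 shows that the slides are well calibrated outside a set $E$ of permutation probability $O_\delta(1/N)$. Section 5 removes a small part of $E$ so that nonzero slides rarely land in the remainder $E^*$. The final statistic gives $E^*$ the highest score and equals $-q$ elsewhere.

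## 3. Symmetric functions at different lags

The group $\Gamma_w=\mathrm{Sym}(w)\times\mathrm{Sym}(w)$ acts by permuting the $x$-positions and $y$-positions separately. Its diagonal subgroup $D$ reorders the pairs. For a subgroup $H$, let $P_H$ denote averaging over $H$. In an orthogonal representation, this is the orthogonal projection onto the $H$-fixed vectors.

For $4\le s<w$, define three subgroups.

- $R$ is generated by the transpositions $(1\,2)$ and $(3\,4)$ of $x$-positions.
- $H_s$ is generated by $R$ and all reorderings of the $w-s$ pairs $(x_{i+s},y_i)$.
- $G_s$ is generated by $R$, all permutations of the $x$-positions $s+1,\dots,w$, and all permutations of the $y$-positions $1,\dots,w-s$.

Then $H_s\subset G_s$, and $G_s$ decreases as $s$ increases. Define $H_{-s}$ by exchanging the roles of $x$ and $y$.

If the data are exchangeable, then
$$\text{the law of $W_0$ is $D$-invariant, and the law of $W_s$ is $H_s$-invariant for } 4\le|s|<L. \tag{3}$$
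To see this for $s>0$, note that the pairs $(x_{i+s},y_i)$ of $W_s$ are original pairs of the data, and the original partners of $x_1,\dots,x_4$ do not appear in $W_s$. The case $s<0$ is the mirror image.

We use three classical facts about symmetric groups [8].

**(F1)** Their irreducible real representations are absolutely irreducible. The irreducible representations of a product of symmetric groups are tensor products. For irreducible $V,V'$ of the same symmetric group, $V\otimes V'$ has a nonzero diagonal-fixed vector only if $V\cong V'$. That vector is then a multiple of
$$\Omega=d^{-1/2}\sum_{i=1}^d e_i\otimes e_i,$$
where $e_1,\dots,e_d$ is an orthonormal basis of $V$.

**(F2)** For $k\ge5$, every irreducible representation of $\mathrm{Sym}(k)$ other than the trivial and sign representations has dimension at least $k-1$.

**(F3)** In an irreducible representation of $\mathrm{Sym}(a+b)$, the space fixed by $\mathrm{Sym}(a)\times\mathrm{Sym}(b)$ has dimension at most one.

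Lemmas 6 and 7 hold in any finite-dimensional orthogonal representation of $\Gamma_w$.

**Lemma 6.** *Let $f$ be $D$-fixed, with $P_{\Gamma_w}f=0$. Partition $[w]$ into at most $k\le w/4$ blocks. Suppose that, for each block, a subgroup $K$ contains all permutations of its $x$-positions or all permutations of its $y$-positions. Then*
$$\|P_Kf\|\le k\,w^{-1/2}\|f\|.$$

*Proof.* Passing to a subgroup can only increase $\|P_Kf\|$. So assume that $K$ is the product of one such symmetric group for each block.

Decompose the representation orthogonally into irreducibles. By (F1), it suffices to treat $f=\Omega\in V\otimes V$ with $V$ nontrivial. Since $(A\otimes1)\Omega=(1\otimes A^{\mathsf T})\Omega$,
$$\|P_K\Omega\|^2=\frac{\dim V^{K_1}}{\dim V},$$
where $K_1\subset\mathrm{Sym}(w)$ is the group of permutations preserving every block.

Order the blocks so that the first is largest, of size $b\ge w/k\ge4$. Define $K_j$ like $K_1$, after merging the first $j$ blocks. Consider the subspace of $V$ fixed by the symmetric groups of blocks $j+2,j+3,\dots$. It is a representation of the symmetric group on the union of the first $j+1$ blocks, which has at least $b+1\ge5$ points.

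Decompose this subspace into irreducibles. The trivial constituents make up $V^{K_{j+1}}$. Sign constituents contribute nothing to $V^{K_j}$. Every other constituent has dimension at least $b$ by (F2), and contributes at most one dimension by (F3). Hence
$$\dim V^{K_j}-\dim V^{K_{j+1}}\le\frac{\dim V}{b}.$$
The last group in the chain is $\mathrm{Sym}(w)$, which fixes no nonzero vector of $V$. Summing over $j$ gives $\dim V^{K_1}/\dim V\le k/b\le k^2/w$. ∎

The next lemma decouples functions that are symmetric for two different pairings. It uses the minimal dimension of a representation in the manner of Gowers [5]; compare the interleaved products of Gowers and Viola [6].

**Lemma 7.** *Let $w\ge100$ and $4\le s\le w/10$. There is a partition of $[w]$ into five blocks with the following property. Let $K$ permute $x$-positions and $y$-positions separately within the blocks. Then $R\subset K$, and for every $D$-fixed $f$ and $H_s$-fixed $h$,*
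$$\big|\langle f,h\rangle-\langle P_Kf,P_Kh\rangle\big|\le\frac{15}{w}\|f\|\,\|h\|.$$

*Proof.* Each residue class modulo $s$ in $[w]$ is a progression of some length $\ell\ge10$. Write $\ell=5j+r$ with $2\le r\le6$, so that $j\ge\ell/13$. Since $r$ is a sum of twos and threes, we can cut the progression into consecutive runs of length two or three, with at least $j$ runs of each length. Begin with a run of length two in the classes of $1$ and $2$. Begin with a run of length three in the classes of $3$ and $4$.

Let $I_1$ and $I_3$ be the sets of first elements of the runs of length two and three, respectively. The five blocks are
$$I_1,\quad I_2=I_1+s,\qquad I_3,\quad I_4=I_3+s,\quad I_5=I_3+2s.$$
Each has at least $w/13$ elements. Since $1,2\in I_1$ and $3,4\in I_3$, we have $R\subset K$. Identify the symmetric groups of translated blocks by translation.

Decompose the representation orthogonally into irreducibles of $K$. Each summand has the form
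$$(V_1\otimes V_1')\otimes\cdots\otimes(V_5\otimes V_5'),$$
where $V_j$ belongs to the $x$-positions in $I_j$ and $V_j'$ to the $y$-positions. The trivial summands contribute exactly $\langle P_Kf,P_Kh\rangle$.

Consider a nontrivial summand in which both components $\tilde f$ and $\tilde h$ are nonzero. These components are fixed by $D\cap K$ and $H_s\cap K$, respectively. By (F1), the first invariance gives $V_j\cong V_j'$ and makes $\tilde f$ a multiple of $\Omega\otimes\cdots\otimes\Omega$. The second gives
$$V_1'\cong V_2,\qquad V_3'\cong V_4,\qquad V_4'\cong V_5.$$
So at least one of $V_1,V_3$ is nontrivial. Neither is the sign representation, because $\tilde h$ is $R$-fixed. By (F2), one of them has dimension $d\ge w/13-1\ge w/15$.

Suppose it is $V_1$; for $V_3$ use blocks $3,4$ in place of $1,2$. Let $\Pi$ be the projection onto the diagonal-fixed vectors in the factors $V_1'\otimes V_2$. Then $\Pi\tilde h=\tilde h$. On the four factors $V_1\otimes V_1'\otimes V_2\otimes V_2'$,
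$$\Pi(\Omega\otimes\Omega)=\frac1{d^2}\sum_{i,k}e_i\otimes e_k\otimes e_k\otimes e_i,$$
which has norm $1/d$. Therefore
$$|\langle\tilde f,\tilde h\rangle|=|\langle\Pi\tilde f,\tilde h\rangle|\le\frac{15}{w}\|\tilde f\|\,\|\tilde h\|.$$
Sum over the nontrivial summands and apply Cauchy–Schwarz. ∎

**Convention.** For the rest of this section and in Sections 4 and 5, estimates are made on a single $\Gamma_w$-orbit of data points. This is a finite set. We give it the uniform probability $\mu$, and take means, norms and inner products with respect to $\mu$. All sets and functions are defined by the same formulas on every orbit, using averages and countable operations, so they are measurable.

**Lemma 8.** *Let $w\ge100$ and $4\le s\le w/10$. If $f$ is symmetric with mean zero, then*
$$\|P_{G_s}f\|\le\frac{2}{\sqrt w}\|f\|,\qquad \|(P_{H_s}-P_{G_s})f\|\le\frac{42}{w}\|f\|.$$

*Proof.* The first bound is Lemma 6 with the blocks $[s]$ and $[w]\setminus[s]$.

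For the second, put $h=(P_{H_s}-P_{G_s})f$ and take $K$ from Lemma 7. Lemma 6 gives $\|P_Kf\|\le5w^{-1/2}\|f\|$.

Consider the copy of $\Gamma_{w-s}$ acting on the pairs $(x_{i+s},y_i)$. Its diagonal fixes $h$. Its average annihilates $h$, because $G_s=\Gamma_{w-s}\times R$, $P_Rh=h$ and $P_{G_s}h=0$. The group $K$ contains all permutations of $y$-positions within each set $I_j\cap[w-s]$. So Lemma 6 gives $\|P_Kh\|\le5(w-s)^{-1/2}\|h\|$. By Lemma 7,
$$\|h\|^2=\langle f,h\rangle\le\Big(\frac{15}{w}+\frac{25}{\sqrt{w(w-s)}}\Big)\|f\|\,\|h\|\le\frac{42}{w}\|f\|\,\|h\|.\qquad∎$$

## 4. The slides are calibrated outside a rare set

Fix $q,m,N,w$ as in Theorem 1, and fix $0<\varepsilon\le1/3$. Let $J=\{L+1,\dots,L+m\}$. For a point $z=(x,y)$ of $w$ pairs and $|s|<L$, write
$$z^s=\big((x_t)_{t\in J},\ (y_{t+s})_{t\in J}\big),\qquad q_s=q(z^s,\omega_s).$$
When $z=W_0$, the point $z^s$ is the middle part of $W_s$. For $u\in S$, put
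$$F_u(r)=\frac1N\,\#\{v\in S:\ q_{v-u}\le r\}.$$

**Lemma 9.** *If $z$ is drawn from $\mu$, then for every $r>0$,*
$$\mathbb P\{F_0(r)>(1+\varepsilon)r\}\le\frac{3}{\varepsilon^2rN}.$$

*Proof.* Let $\varphi(\cdot)=\mathbb P\{q(\cdot,\omega)\le r\}$ and $\bar\varphi=P_{\Gamma_m}\varphi$. Then $\bar\varphi\le r$. Put
$$f_v(z)=\varphi(z^v)-\bar\varphi(z^v).$$
Let $\Gamma^{(v)}$ be the copy of $\Gamma_m$ acting on the $x$-positions $J$ and the $y$-positions $J+v$. Its diagonal fixes $f_v$, and its average annihilates $f_v$. Also $\|f_v\|^2\le\mathbb E\varphi(z^v)^2\le r$.

We claim that
$$|\langle f_u,f_v\rangle|\le 45r/m\qquad\text{for distinct }u,v\in S. \tag{4}$$
Assume $s=u-v>0$, so that $4\le s\le m/10$. Renumber the $x$-positions $J$ and the $y$-positions $J+u$ as $1,\dots,m$. Then $f_u$ is a symmetric function of the pairs $(x_i,y_i)$, and $f_v$ is a symmetric function of the pairs $(x_i,y_{i-s})$, for $i\in[m]$.

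Let $M$ be the group of permutations of the $y$-positions $1-s,\dots,0$, and put $h=P_Mf_v$. Since $f_u$ does not involve these positions, $\langle f_u,f_v\rangle=\langle f_u,h\rangle$.

The function $h$ is unchanged by reordering the pairs $(x_{i+s},y_i)$, $i\in[m-s]$. It is also unchanged by $M$ and by reordering the pairs $(x_i,y_{i-s})$, $i\in[s]$, and hence by permuting $x_1,\dots,x_s$ alone. So $h$ is fixed by the subgroup $H_s$ of $\Gamma^{(u)}$.

Take $K\subset\Gamma^{(u)}$ from Lemma 7. Lemma 6 gives $\|P_Kf_u\|\le5\sqrt{r/m}$. Let $K'\subset K$ consist of the elements that move only $y$-positions in $[m-s]$. Then $K'\times M$ permutes the $y$-positions used by $f_v$ within at most six blocks. Lemma 6, applied to $\Gamma^{(v)}$, gives
$$\|P_Kh\|\le\|P_{K'\times M}f_v\|\le6\sqrt{r/m}.$$
Lemma 7 now gives (4).

Put $\xi_v=\mathbf 1\{q_v\le r\}-\bar\varphi(z^v)$. Conditioning on the $\Gamma^{(v)}$-orbit of $z$ shows that $\mathbb E\xi_v^2\le r$. For $u\ne v$, independence of the auxiliary variables gives $\mathbb E\xi_u\xi_v=\langle f_u,f_v\rangle$. Therefore
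$$\mathbb E\Big(\frac1N\sum_{v\in S}\xi_v\Big)^2\le\frac rN+\frac{45r}{m}\le\frac{3r}{N}.$$
Since $F_0(r)-r\le N^{-1}\sum_v\xi_v$, Chebyshev's inequality finishes the proof. ∎

Define the miscalibration event
$$\mathcal B_u=\Big\{F_u(r)>(1+3\varepsilon)r+\frac{11}{\varepsilon^4N}\ \text{ for some }r\ge0\Big\}.$$
Let $g_u(z)$ be its probability over the auxiliary variables, with $z$ fixed. Set
$$b=P_D\Big(\frac1N\sum_{u\in S}g_u\Big),\qquad E=\{b>\varepsilon\}. \tag{5}$$
The set $E$ is symmetric. It consists of the collections of pairs whose slides, after a random ordering of the pairs, are miscalibrated with probability greater than $\varepsilon$.

**Proposition 10.** *On every orbit, $\mu(E)\le4/(\varepsilon N)$.*

*Proof.* Apply Lemma 9 at the points $r_j=8(1+\varepsilon)^j/(\varepsilon^4N)$, $j\ge0$. The failure probabilities sum to at most $3\varepsilon(1+\varepsilon)/8\le\varepsilon/2$. If none of the failures occurs, monotonicity gives
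$$F_0(r)\le(1+\varepsilon)^2r+(1+\varepsilon)r_0\qquad\text{for all }r\ge0,$$
so $\mathcal B_0$ does not occur. Hence $\|g_0\|^2\le\mu(g_0)\le\varepsilon/2$.

Let $\rho$ be the orthogonal operator given by
$$(\rho f)(x,y)=f\big(x,(y_2,\dots,y_w,y_1)\big).$$
Then $g_u=\rho^{-u}g_0$, because none of the positions involved wraps around. In particular, $\mu(b)\le\varepsilon/2$.

Put $f=b-\mu(b)$. The function $g_0$ is $R$-fixed, since it does not involve $x_1,\dots,x_4$. Thus
$$\|f\|^2=\langle f,b\rangle=\Big\langle\frac1N\sum_{u\in S}P_R\rho^uf,\ g_0\Big\rangle. \tag{6}$$

The operators $P_R$ and $\rho$ commute. For $s=u-v>0$, it follows that
$$\langle P_R\rho^uf,\,P_R\rho^vf\rangle=\langle f,h\rangle,\qquad h=P_R\rho^{-s}f.$$
Here $\rho^{-s}f$ is a mean-zero symmetric function of the $w$ pairs $(x_i,y_{i-s\bmod w})$. So $h$ is $H_s$-fixed.

Take $K$ from Lemma 7. Since $R\subset K$, we have $P_Kh=P_K\rho^{-s}f$. Lemma 6 bounds both $\|P_Kf\|$ and, after renumbering the $y$-positions, $\|P_Kh\|$ by $5w^{-1/2}\|f\|$. Lemma 7 therefore gives
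$$|\langle f,h\rangle|\le40\|f\|^2/w\le\|f\|^2/N.$$

The average in (6) thus has squared norm at most $2\|f\|^2/N$. By Cauchy–Schwarz, $\|f\|^2\le2\|g_0\|^2/N\le\varepsilon/N$. Finally $E\subset\{f>\varepsilon/2\}$, and Chebyshev's inequality gives the claim. ∎

## 5. Keeping nonzero slides out of the rare set

Let $S^+=S\setminus\{0\}$. We first prove a maximal inequality over lags.

**Lemma 11.** *Let $A$ be a symmetric set with $\mu(A)=a$, and let $\theta\ge1/N$. Then*
$$\mu\Big(A\cap\Big\{\max_{s\in S^+}P_{H_s}\mathbf 1_A>\theta\Big\}\Big)\le a\Big(\frac{11a}{\theta}+\frac5{\sqrt{N\theta}}\Big).$$
*The same holds with $H_{-s}$ in place of $H_s$.*

*Proof.* Write $Q_s=P_{G_s}$ and $v_s=(P_{H_s}-Q_s)\mathbf 1_A$. Lemma 8, applied to $\mathbf 1_A-a$, and the inequality $w\ge40N$ give
$$\|v_s\|^2\le\Big(\frac{42}{w}\Big)^2a\le\frac{9a}{8N^2}. \tag{7}$$

The groups $G_s$ decrease, so the $Q_s$ are conditional expectations on increasing $\sigma$-fields. By Doob's maximal inequality, the set
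$$B=\Big\{\max_{s\in S^+}Q_s\mathbf 1_A>\theta/2\Big\}$$
has measure at most $2a/\theta$.

Put $h_s=\mathbf 1\{v_s>\theta/2\}$. By (7) and $N\theta\ge1$,
$$\sum_{s\in S^+}\mu(h_s)\le\frac{9a}{2N\theta^2}\le\frac{9a}{2\theta}. \tag{8}$$

We stop these indicators when their accumulated conditional expectation exceeds one. Define
$$\sigma_s=\sum_{r\in S^+,\ r\le s}Q_rh_r,\qquad h_s'=h_s\mathbf 1\{\sigma_s\le1\}.$$
Since $\sigma_s$ is $G_s$-fixed, $h_s'$ is $H_s$-fixed. Moreover,
$$\sum_sQ_sh_s'=\sum_s(Q_sh_s)\mathbf 1\{\sigma_s\le1\}\le1.$$

Let $s_*=\max S$, and put
$$g=\mathbf 1_B+\mathbf 1\{\sigma_{s_*}>1\}+\sum_sQ_sh_s'.$$
This function is $G_{s_*}$-fixed and takes values in $[0,3]$. By (8) and Markov's inequality, $\mu(g)\le11a/\theta$. Hence $\|g\|^2\le33a/\theta$.

Suppose $P_{H_s}\mathbf 1_A>\theta$ at some point. Then that point lies in $B$, or has $\sigma_{s_*}>1$, or has $h_s'=1$. Thus
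$$\mathbf 1\Big\{\max_sP_{H_s}\mathbf 1_A>\theta\Big\}\le g+\sum_s(h_s'-Q_sh_s'). \tag{9}$$

We integrate (9) over $A$. The first bound of Lemma 8 gives
$$\langle\mathbf 1_A,g\rangle=a\,\mu(g)+\langle Q_{s_*}(\mathbf 1_A-a),g\rangle\le\frac{11a^2}{\theta}+2\sqrt{\frac aw}\sqrt{\frac{33a}{\theta}}\le\frac{11a^2}{\theta}+\frac{2a}{\sqrt{N\theta}}.$$
For the remaining terms, $v_sh_s'\le2v_s^2/\theta$ pointwise. So (7) gives
$$\sum_s\langle\mathbf 1_A,h_s'-Q_sh_s'\rangle=\sum_s\langle v_s,h_s'\rangle\le\frac{9a}{4N\theta}\le\frac{3a}{\sqrt{N\theta}}.$$
Adding the two bounds proves the inequality. Exchanging $x$ and $y$ gives the statement for negative lags. ∎

**Proposition 12.** *Let $E$ be the set in (5), and let $\theta=1600/(\varepsilon^2N)$. There is a set $E^*\subset E$, not necessarily symmetric, such that:*

*(a) $P_D\mathbf 1_{E^*}\ge1-\varepsilon$ on $E$;*

*(b) $P_{H_s}\mathbf 1_{E^*}\le\theta$ everywhere, for every $s$ with $|s|\in S^+$.*

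*Proof.* For a symmetric set $A\subset E$, define
$$\mathrm{Bad}(A)=\Big\{\max_{|s|\in S^+}P_{H_s}\mathbf 1_A>\theta\Big\}.$$
By Proposition 10 and Lemma 11, applied to both signs of $s$,
$$\mu\big(A\cap\mathrm{Bad}(A)\big)\le\Big(\frac{88\varepsilon}{1600}+\frac\varepsilon4\Big)\mu(A)\le\frac\varepsilon2\,\mu(A). \tag{10}$$

We peel $E$ in layers, as in a degeneracy ordering of a graph. Set
$$A_0=E,\qquad A_{j+1}=A_j\cap\{P_D\mathbf 1_{\mathrm{Bad}(A_j)}>\varepsilon\}.$$
Each $A_j$ is symmetric. By (10),
$$\varepsilon\,\mu(A_{j+1})\le\langle\mathbf 1_{A_j},P_D\mathbf 1_{\mathrm{Bad}(A_j)}\rangle=\mu\big(A_j\cap\mathrm{Bad}(A_j)\big)\le\frac\varepsilon2\,\mu(A_j).$$
Orbits are finite, so on each orbit $A_j$ is eventually empty. The layers $A_j\setminus A_{j+1}$ therefore partition $E$. Define
$$E^*=\bigcup_{j\ge0}\big((A_j\setminus A_{j+1})\setminus\mathrm{Bad}(A_j)\big).$$

Each $D$-orbit in $E$ lies in a single layer. By the definition of $A_{j+1}$, at most an $\varepsilon$ fraction of it is removed. This proves (a).

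For (b), take an $H_s$-orbit $O$ that meets $E^*$. Let $j$ be the first layer that meets $O\cap E^*$, and choose a point $z\in O\cap E^*$ in that layer. Then $O\cap E^*\subset A_j$ and $z\notin\mathrm{Bad}(A_j)$. Hence
$$\frac{|O\cap E^*|}{|O|}\le P_{H_s}\mathbf 1_{A_j}(z)\le\theta.\qquad∎$$

## 6. Proofs of the main results

**Proof of Theorem 1.** Take $\varepsilon=\delta/3$, and define
$$T(z,\omega)=\begin{cases}1,&z\in E^*,\\ -q(z^0,\omega),&z\notin E^*.\end{cases}$$
Suppose the data are exchangeable. Evaluate $q_s$, $F_u$ and $\mathcal B_u$ at $z=W_0$. We exclude three events.

First, by (3) and (5),
$$\mathbb P\{W_0\notin E,\ \mathcal B_U\}=\mathbb E\big[\mathbf 1\{W_0\notin E\}\,b(W_0)\big]\le\varepsilon\,\mathbb P\{W_0\notin E\}. \tag{11}$$

Second, by (3) and Proposition 12(a),
$$\mathbb P\{W_0\in E\setminus E^*\}\le\varepsilon\,\mathbb P\{W_0\in E\}.$$

Third, let $Z=\#\{v\in S\setminus\{U\}:W_{v-U}\in E^*\}$. For $|s|\in S^+$, (3) and Proposition 12(b) give
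$$\mathbb P\{W_s\in E^*\}=\mathbb E\big[P_{H_s}\mathbf 1_{E^*}(W_s)\big]\le\theta.$$
Since $U$ is independent of the data, $\mathbb EZ\le N\theta=1600/\varepsilon^2$. Hence $\mathbb P\{Z>800/\varepsilon^4\}\le2\varepsilon$.

These three events have total probability at most $3\varepsilon=\delta$. Suppose none occurs. If $W_0\in E$, then $W_0\in E^*$, and
$$p=\frac{1+Z}{N}\le\frac{801}{\varepsilon^4N}.$$
If $W_0\notin E$, then any slide with $T_s\ge T_0$ either lies in $E^*$ or has $q_s\le q_0$. Hence
$$p\le F_U(q_0)+\frac ZN\le(1+3\varepsilon)q_0+\frac{811}{\varepsilon^4N}.$$
Since $811\cdot3^4<10^5$, the theorem follows. ∎

**Proof of Corollary 2.** Put $N=\lceil3^5\cdot10^5/(\delta^5\alpha)\rceil$ and $m'=\max\{m,40N\}$. Regard $\varphi$ as a test on $m'$ pairs that ignores the extra pairs, and average it over all reorderings of the pairs. The result $\varphi'$ is a symmetric level-$\alpha$ permutation test. It has the same power as $\varphi$ under every exchangeable law.

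Define $q=\min\{1,\alpha\omega/\varphi'\}$, with $q=1$ when $\varphi'=0$. For $r<1$,
$$\mathbb P\{q(z,\omega)\le r\}=\min\{1,\ r\varphi'(z)/\alpha\}.$$
So $q$ is a permutation p-value.

Apply Theorem 1 with $\delta/3$ in place of $\delta$. The test uses $m'+16N\le m+56N$ pairs. With probability at least $1-\delta/3$,
$$p\le(1+\delta/3)q_0+\delta\alpha/3.$$
On this event, $q_0\le(1-2\delta/3)\alpha$ implies $p\le\alpha$. Therefore
$$\mathbb P\{p\le\alpha\}\ge(1-2\delta/3)\,\mathbb E\varphi-\delta/3\ge\mathbb E\varphi-\delta.\qquad∎$$

**Proof of Theorem 3.** The argument for (a) parallels the classical reduction to permutation tests of Lehmann and Stein [11].

Let $\Lambda\subset\Gamma_n$ be the group of separate cyclic rotations of $x$ and $y$. Apply a uniform element of $\Lambda$ to any fixed data point. The result is a pair of independent stationary sequences. Hence $P_\Lambda\varphi\le\alpha$ everywhere.

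It follows that $P_{\Gamma_n}\varphi=P_{\Gamma_n}P_\Lambda\varphi\le\alpha$. The average of $P_D\varphi$ over permutations of $y$ is $P_{\Gamma_n}\varphi$. So $P_D\varphi$ is a level-$\alpha$ permutation test, and it has the same power as $\varphi$ under exchangeable laws. This proves (a).

The subgroup $\Lambda\cap D$ has index $n$ in $\Lambda$. Since $\varphi\ge0$,
$$P_{\Lambda\cap D}\varphi\le nP_\Lambda\varphi\le n\alpha.$$
Every exchangeable law is invariant under $\Lambda\cap D$, which proves (b). ∎

Theorem 3 also holds for tests that are only required to be valid for geometrically mixing nulls of unknown rate. To see this, resample the phase of each rotation uniformly with probability $\eta$ at each step, and let $\eta\to0$.

**Proof of Corollary 4.** For this statistic, $p=F_U(q_0)$. Fix $\varepsilon\in(0,1/3]$. By (11),
$$\mathbb P\Big\{p>(1+3\varepsilon)q_0+\frac{11}{\varepsilon^4N}\Big\}\le\varepsilon+\mathbb P\{W_0\in E\}.$$
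Under the reference laws, $W_0$ is invariant in law under permutations of $y$. Since $E$ is symmetric, Proposition 10 bounds the probability of $\{W_0\in E\}$ under those laws by $4/(\varepsilon N)\to0$. By contiguity, its probability under the alternatives also tends to zero. Since $\varepsilon$ is arbitrary, the result follows. ∎

**Proof of Corollary 5.** The cells of a stationary sequence form a stationary sequence, so (2) applies.

Under the alternative, split off one cell at a time using the definition of $\beta(\tau)$. This shows that the law of the $n$ retained stretches is within $(n-1)\beta(\tau)$ in total variation of the law of $n$ independent copies of one stretch. The latter law is exchangeable. Apply Theorem 1 and Corollary 2 to it. ∎

## 7. Limitations

Validity holds under stationarity alone, but optimality among all stationarity-valid tests is proved only for exchangeable alternatives. For mixing alternatives, Corollary 5 compares time shifts with block permutations and with independent recordings.

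The constants are large, and we have not optimized them or the powers of $\delta$. The set $E^*$ is given by a finite recursion on each orbit, but we do not know how to evaluate it efficiently in general. The test of Corollary 4 does not use $E^*$; its cost is that of $N$ ordinary Monte Carlo permutation tests.
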